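\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\lie}{\mathfrak{l}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\p}{\partial}

\begin{document}

\title[ ]{Fox derivatives and \\ the Kashiwara-Vergne conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short algebraic proof of the Kashiwara-Vergne conjecture for
quadratic Lie algebras, obtained by sorting the words of the
Campbell-Hausdorff series according to their first and last letters.
\end{abstract}

\maketitle

\section{Introduction}
In 1978 Kashiwara and Vergne \cite{KV} proposed a pair of equations for
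the Campbell-Hausdorff series, as a route to Duflo's theorem \cite{Du}
and to its extension to invariant distributions. The first equation is
easy to solve. The difficulty lies in the second, which prescribes a
trace formed from the derivatives of the solution. They found a solution
for solvable Lie algebras, and Rouvi\`ere \cite{Ro} dealt with
$\mathfrak{sl}(2,\mathbb{R})$.

The quadratic case is due to Vergne \cite{Ve}. Alekseev-Meinrenken
\cite{AM1} obtained it from Moser's trick and the volume forms of
group-valued moment maps. Arbitrary Lie algebras were later treated by
deformation quantization \cite{AM2} and by Drinfeld associators
\cite{AT2}. The simplest earlier proof of the quadratic case that we know
is that of Alekseev-Torossian \cite{AT1}, who discovered that in this case
\emph{every} Lie series solution of the first equation satisfies the
second. They combine a lemma of Drinfeld with the cocycle property of the
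divergence and an automorphism carrying $\log(e^xe^y)$ to $x+y$, and
arrive at a functional equation in three variables. Solving it determines
the trace up to a power series in one variable, which is then identified
by a separate second order calculation.

The purpose of this note is to compute the trace directly, with none of
these steps. We will write the first equation in the free associative
algebra on $x,y$, and compare the words with given first and last letter
on its two sides. This yields three linear relations among the Fox
derivatives of the unknowns. After multiplying them by $e^x-1$,
$(e^x-1)(e^y-1)$ and $e^y-1$, the trace of their sum is the second
equation. The only results used are the Campbell-Hausdorff theorem and
the formula for the derivative of the exponential map.

\section{Algebraic formulation of the Kashiwara-Vergne property}
\label{sec:form}
Let $\g$ be a finite dimensional real Lie algebra. It is called
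\emph{quadratic} if it has a non-degenerate symmetric bilinear form for
which all operators $\ad_X$ are skew-adjoint. For a $\g$-valued function
$C(X,Y)$ on an open subset of $\g\times\g$, we write $\delta_XC$ and
$\delta_YC$ for the two partial differentials, with values in
$\operatorname{End}(\g)$. For small $X,Y$ put $Z=\log(e^Xe^Y)$. The
statement to be proved is the following.

\begin{theorem}[Vergne]\label{th:main}
If $\g$ is quadratic, there are analytic $\g$-valued functions $A,B$,
defined near the origin of $\g\times\g$ and vanishing there, which
satisfy
\begin{equation}\label{eq:1}
\log(e^Ye^X)-X-Y=(1-e^{-\ad_X})A+(e^{\ad_Y}-1)B
\end{equation}
and
\begin{multline}\label{eq:2}
\tr(\ad_X\delta_XA+\ad_Y\delta_YB)\\
=-\frac12\tr\left(\frac{\ad_X}{e^{\ad_X}-1}+\frac{\ad_Y}{e^{\ad_Y}-1}
-\frac{\ad_Z}{e^{\ad_Z}-1}-1\right).
\end{multline}
\end{theorem}

Let $\cA=\mathbb{R}\langle\langle x,y\rangle\rangle$ be the algebra of
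formal series in two non-commuting variables. The closed Lie subalgebra
$\lie\subset\cA$ generated by $x,y$ is the completed free Lie algebra,
and its elements are called \emph{Lie series}. An example is
$z=\log(e^xe^y)$. Substituting $X,Y$ for $x,y$ turns a Lie series into a
$\g$-valued formal power series on $\g\times\g$, which we denote by the
same letter. In $\cA$ the operator $e^{\ad_x}$ is conjugation by $e^x$,
so the universal form of \eqref{eq:1}, for $A,B\in\lie$, is
\begin{equation}\label{eq:univ}
\log(e^ye^x)-x-y=A-e^{-x}Ae^x+e^yBe^{-y}-B.
\end{equation}

\begin{proposition}[Alekseev-Torossian]\label{prop:AT}
Let $A,B\in\lie$ solve \eqref{eq:univ}. Then \eqref{eq:2} holds for every
quadratic $\g$, as an identity of formal power series on $\g\times\g$.
\end{proposition}

A new proof of this Proposition is given in Sections \ref{subsec:words}
and \ref{subsec:trace}. The Theorem then follows from the convergent
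solution of \eqref{eq:univ} in Section \ref{subsec:sol}.

\section{Free differential calculus}
This Section fixes notation and collects some standard facts about $\cA$.

\subsection{Transposes and traces}
Let $m\mapsto m^*$ be the continuous anti-automorphism of $\cA$ with
$x^*=-x$ and $y^*=-y$. Every Lie series $C$ satisfies $C^*=-C$, hence
$f(C)^*=f(-C)$ for any power series $f$. For $m\in\cA$ put
$$\Tr(m)=\tr\, m(\ad_X,\ad_Y),$$
a formal power series on $\g\times\g$. If $\g$ is quadratic, then
$m^*(\ad_X,\ad_Y)$ is the transpose of $m(\ad_X,\ad_Y)$. Thus
\begin{equation}\label{eq:Tr}
\Tr(mn)=\Tr(nm),\qquad \Tr(m^*)=\Tr(m).
\end{equation}
The second identity is our only use of the bilinear form.

\subsection{Fox derivatives}
Sorting words by their last letter, we write a Lie series as
$C=(\p_xC)\,x+(\p_yC)\,y$. Then
\begin{equation}\label{eq:delta}
\delta_XC=(\p_xC)(\ad_X,\ad_Y),\qquad \delta_YC=(\p_yC)(\ad_X,\ad_Y).
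\end{equation}
Indeed, this is clear for $C=x,y$. It is inherited by brackets, since
$C(\ad_X,\ad_Y)=\ad_{C(X,Y)}$ and
$$\p_x[C,D]=C\,\p_xD-D\,\p_xC,\qquad
\delta_X[C,D]=\ad_C\delta_XD-\ad_D\delta_XC,$$
and likewise for the second variable.

For a Lie series or a scalar variable $w$, we abbreviate
$$w_+=e^w-1,\qquad w_-=1-e^{-w}.$$
Note that $(1+w_+)w_-=w_+$ and $(1-w_-)w_+=w_-$, and that
$(w_\pm)^*=-w_\mp$ for $w\in\lie$. Each of $w_\pm$ is $w$ times an
invertible power series in $w$. We may therefore define $C_1,C_2\in\cA$
by $C_1x_+=(\p_xC)x$ and $C_2y_-=(\p_yC)y$. These are the Fox derivatives
\cite{Fo} of $C$ with respect to $e^x$ and $e^{-y}$, up to a sign in the
second case. We have
\begin{equation}\label{eq:fox}
C=C_1x_++C_2y_-,\qquad C=x_-C_1^*+y_+C_2^*,
\end{equation}
where the second formula is obtained by applying $*$ to the first. By
\eqref{eq:delta}, the left side of \eqref{eq:2} equals
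$\Tr(A_1x_++B_2y_-)$.

\begin{lemma}\label{lem:free}
If $m_1,\ldots,m_4\in\cA$ satisfy
$$x_-m_1x_++y_+m_2x_++y_+m_3y_-+x_-m_4y_-=0,$$
then all $m_i$ are zero.
\end{lemma}
\begin{proof}
The words in the four summands have first and last letters $(x,x)$,
$(y,x)$, $(y,y)$ and $(x,y)$, respectively. So each summand vanishes, and
$\cA$ has no zero divisors.
\end{proof}

\section{The Kashiwara-Vergne equations for quadratic $\g$}

\subsection{First and last letters}\label{subsec:words}
Let
$$\chi(s)=\frac{s-s_-}{s_-s_+}=\frac12-\frac{s}{6}+\cdots,$$
a holomorphic function for $|s|<2\pi$. Its definition may be restated as
\begin{equation}\label{eq:chi}
s=s_-+s_-\,\chi(s)\,s_+,\qquad\text{or}\qquad
\chi(s)\,s_+=\frac{s}{s_-}-1.
\end{equation}

\begin{proposition}\label{prop:three}
If $A,B\in\lie$ solve \eqref{eq:univ}, then
\begin{equation}\label{eq:three}
\begin{aligned}
A_1-A_1^*+A&=\chi(z)-\chi(x),\\
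B_1-A_2^*&=\chi(z),\\
B_2-B_2^*-B&=\chi(z)-\chi(y).
\end{aligned}
\end{equation}
\end{proposition}
\begin{proof}
The right side of \eqref{eq:univ} is
$$(x_-A-Ax_++x_-Ax_+)+(y_+B-By_--y_+By_-).$$
Insert the first formula of \eqref{eq:fox} into $x_-A$ and $y_+B$, and
the second into $Ax_+$ and $By_-$. The result is
\begin{multline*}
x_-(A_1-A_1^*+A)x_++y_+(B_1-A_2^*)x_+\\
+y_+(B_2-B_2^*-B)y_-+x_-(A_2-B_1^*)y_-.
\end{multline*}
On the left side we have $\log(e^ye^x)=e^yze^{-y}$, and $e^z=e^xe^y$
gives
$$e^yz_-=x_-+y_+,\qquad z_+e^{-y}=x_++y_-,\qquad
e^yz_-e^{-y}=x_-+y_--x_-y_-.$$
Expanding each of $z,x,y$ by the first formula of \eqref{eq:chi}, we find
that the left side of \eqref{eq:univ} is
$$(x_-+y_+)\chi(z)(x_++y_-)-x_-\chi(x)x_+-y_+\chi(y)y_--x_-y_-.$$
Now compare coefficients, using Lemma \ref{lem:free}.
\end{proof}

\subsection{The trace equation}\label{subsec:trace}
We can now prove Proposition \ref{prop:AT}. Multiply the three relations
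\eqref{eq:three} on the right by $x_+$, $x_+y_+$ and $y_+$, respectively,
and add. Since $x_++x_+y_++y_+=z_+$, we obtain
\begin{equation}\label{eq:sum}
\alpha+\beta=\chi(z)z_+-\chi(x)x_+-\chi(y)y_+,
\end{equation}
where
$$\alpha=(A_1-A_1^*+A)x_+-A_2^*x_+y_+,\qquad
\beta=(B_2-B_2^*-B+B_1x_+)y_+.$$
We have $(\alpha-A_1x_+)^*=x_-A_1+x_-A-y_-x_-A_2$. Hence, by
\eqref{eq:Tr} and \eqref{eq:fox},
\begin{align*}
\Tr(\alpha-A_1x_+)&=\Tr\big((A_1+A-A_2y_-)x_-\big)\\
&=\Tr\big(A_1(1+x_+)x_-\big)=\Tr(A_1x_+).
\end{align*}
Again by \eqref{eq:fox},
$$\beta=B_2(1-y_-)y_+-B_2^*y_+=B_2y_-+(y_-B_2)^*.$$
Thus $\Tr(\alpha)=2\Tr(A_1x_+)$ and $\Tr(\beta)=2\Tr(B_2y_-)$. Finally,
\eqref{eq:chi} shows that $(\chi(w)w_+)^*=w/w_+-1$ for $w=x,y,z$. The
trace of \eqref{eq:sum} is therefore
$$2\Tr(A_1x_++B_2y_-)
=-\Tr\Big(\frac{x}{e^x-1}+\frac{y}{e^y-1}-\frac{z}{e^z-1}-1\Big),$$
which is \eqref{eq:2}.\qed

\subsection{An analytic solution}\label{subsec:sol}
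It remains to solve \eqref{eq:univ} by convergent Lie series. Put
$w_t=\log(e^ye^{tx})$, so that $e^{-w_t}\frac{d}{dt}e^{w_t}=x$. The
formula for the derivative of the exponential map, together with
\eqref{eq:chi}, gives
$$\frac{dw_t}{dt}=\frac{\ad_{w_t}}{1-e^{-\ad_{w_t}}}\,x
=x+(e^{\ad_{w_t}}-1)\,\chi(\ad_{w_t})\,x.$$
Substitute
$e^{\ad_{w_t}}-1=(e^{t\ad_x}-1)+(e^{\ad_y}-1)e^{t\ad_x}$, and integrate
from $0$ to $1$. Since $w_0=y$ and $w_1=\log(e^ye^x)$, it follows that
the Lie series
\begin{equation}\label{eq:AB}
A=\int_0^1\frac{e^{t\ad_x}-1}{1-e^{-\ad_x}}\,\chi(\ad_{w_t})\,x\;dt,
\qquad
B=\int_0^1e^{t\ad_x}\,\chi(\ad_{w_t})\,x\;dt
\end{equation}
solve \eqref{eq:univ}.

Now replace $x,y$ by $X,Y\in\g$, so that $\ad_{w_t}$ becomes the matrix
$\log(e^{\ad_Y}e^{t\ad_X})$. The integrands in \eqref{eq:AB} are then
continuous in $t\in[0,1]$, and holomorphic in $(X,Y)$ on a neighborhood
of the origin of $\g_{\mathbb C}\times\g_{\mathbb C}$ which does not
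depend on $t$. Hence $A,B$ define analytic functions near the origin of
$\g\times\g$, and they vanish at the origin. Both sides of \eqref{eq:1}
and \eqref{eq:2} are analytic. Their Taylor series agree, by
\eqref{eq:univ} and Proposition \ref{prop:AT} respectively. This proves
Theorem \ref{th:main}.\qed

\begin{remark}
The series \eqref{eq:AB} have rational coefficients and do not involve
the bilinear form. They begin with
$A=\frac14x+\frac1{12}[x,y]+\cdots$ and $B=\frac12x+\frac16[x,y]+\cdots$.
They are a variant of the integral formulas of Kashiwara-Vergne
\cite{KV}, which are built from the function $\chi(-s)$; see \cite{AHT}.
The latter paper also shows that Proposition \ref{prop:AT} does not
extend to arbitrary Lie algebras.
\end{remark}

\begin{remark}
Proposition \ref{prop:three} has a homogeneous counterpart: if
$[x,a]+[y,b]=0$ with $a,b\in\lie$, then $\p_xa$ and $\p_yb$ are fixed by
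$*$. This fact, and its use to show that a trace vanishes, are the
starting point of \cite{AT1}, where the argument is attributed to Vergne.
Comparing first and last letters is a familiar device for such
homogeneous equations; see e.g.\ \cite{Re}. Proposition \ref{prop:three}
is also close in spirit to the results of Massuyeau-Turaev \cite{MT} and
Naef \cite{Na}, in which a Fox pairing or a universal bivector field is
recovered from its boundary element or moment map. What the present note
adds is the derivation of \eqref{eq:three} straight from \eqref{eq:univ},
and the observation that these relations add up to the trace equation.
\end{remark}

\end{document}
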